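\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dn}{\mathcal{D}_{\nu}}
\newcommand{\Cp}{C_{\varphi}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Composition operators with dense range]{Composition operators with dense range and completeness of their eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composition operators with dense range on $H^2$ are characterized. Equivalently, a necessary and sufficient condition is found for the polynomials to be dense in the Hardy space of an arbitrary bounded simply connected domain. The condition compares hyperbolic distance with harmonic measure, and it is the same for all Hardy spaces and all standard weighted Bergman spaces. A version for unbounded domains decides when the eigenfunctions of a compact composition operator are complete. If the symbol maps onto a Jordan domain that touches the unit circle only at a fixed point, completeness follows whenever the approximation numbers decay faster than every $e^{-c\sqrt n}$, and this rate is optimal.
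\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an analytic self-map of the unit disc $\D$, and let $\Cp f=f\circ\varphi$ be the associated composition operator on $H^2$. When $\Cp$ is compact, it has a Schmidt expansion
\[ \Cp f=\sum_{n} a_n(\Cp)\langle f,f_n\rangle g_n, \]
where the $a_n(\Cp)$ are its approximation numbers. Queff\'elec and Seip \cite{QS} showed how the size of these numbers is governed by the way $\varphi(\D)$ meets the unit circle $\T$. We take up two completeness problems that accompany such estimates: do the singular vectors $g_n$ span $H^2$, and do the eigenfunctions of $\Cp$ span $H^2$?

The first problem asks whether the range of $\Cp$ is dense, and in this form it makes sense for every $\varphi$. The range is dense exactly when the polynomials in $\varphi$ are dense. This forces $\varphi$ to be univalent, and the question becomes whether the polynomials are dense in the Hardy space of the domain $\Omega=\varphi(\D)$.

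Let $d_\Omega(w)$ be the hyperbolic distance in $\Omega$ from $w$ to a fixed base point, and put $d_\Omega(w)=\infty$ for $w\notin\Omega$. We write $\omega_V$ for the harmonic measure of a domain $V$; the choice of its pole will not matter. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a Hardy space $H^p$ or a weighted Bergman space $A^p_\gamma$, where $0<p<\infty$ and $\gamma>-1$. Let $\varphi$ be an analytic self-map of $\D$, and set $\Omega=\varphi(\D)$. Then $\Cp$ has dense range in $X$ if and only if $\varphi$ is univalent and
\begin{equation}\label{crit}
\int_{\partial V} d_\Omega\, d\omega_V=\infty
\end{equation}
for every bounded domain $V$ that is not contained in $\Omega$.
\end{theorem}

No regularity is assumed, and by scaling the theorem applies to every bounded simply connected domain. The integral in \eqref{crit} can be finite only if $\omega_V$ is carried by $\Omega$. Thus approximation fails precisely when $\Omega$ surrounds a point of its complement, in the sense of harmonic measure, at a finite average hyperbolic distance. Since $X$ does not appear in the condition, \emph{dense range on one of these spaces implies dense range on all of them}. We have not found this consequence in the literature even for the scale $H^p$.

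In concrete cases, \eqref{crit} turns into an explicit test.

\begin{corollary}\label{tests}
Let $\varphi$ be univalent, and let $X$ and $\Omega$ be as above.
\begin{itemize}
\item[(a)] Suppose that $\varphi$ has a modulus of continuity $m$ on $\overline\D$ with $\int_0^1\sqrt{m(t)}\,dt/t<\infty$. Then $\Cp$ has dense range in $X$ if and only if $\varphi$ is injective on $\overline\D$.
\item[(b)] Suppose that $\Omega=\D\setminus\overline G$, where $G$ is a Jordan domain with $\overline G\subset \D\cup\{1\}$ that contains a disc tangent to $\T$ at $1$. Suppose that near $1$ the crescent $\Omega$ is the set $\{re^{it}: 1-\delta(t)<r<1\}$, with $\delta$ Lipschitz. Then $\Cp$ has dense range in $X$ if and only if $|t|/\delta(t)$ is not integrable near $t=0$.
\end{itemize}
\end{corollary}

The dense range problem goes back to Caughran \cite{Ca} and Roan \cite{Ro}. It is the Hardy space counterpart of the completeness problem for area measure, for which we refer to Mergelyan \cite{Me} and Brennan \cite{Br}. It also arises in linear dynamics, because every cyclic composition operator has dense range \cite{BS}. Walsh's theorem gives dense range for Jordan domains. Roan obtained it for the weak-star generators of $H^\infty$, which had been characterized by Sarason \cite{Sa}, and Bourdon \cite{Bo} obtained it whenever the polynomials are dense in the Bergman space of $\Omega$.

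The closest earlier work is that of Akeroyd. He gave a necessary condition and an almost matching sufficient condition for regular crescents \cite{A87}, and he related the problem to bounded point evaluations \cite{A89}. He also showed that the polynomials can be dense even when $\Omega$ is a disc slit along a Jordan arc \cite{A92,A11}. A reformulation in terms of invariant subspaces is given in \cite{ABC}. As far as we know, no geometric condition that is both necessary and sufficient has been available for general domains.

We turn to the second problem. If $\Cp$ is compact, then $\varphi$ has a fixed point $a$ in $\D$, and we write $\lambda=\varphi'(a)$. For univalent $\varphi$, the eigenfunctions are the powers of the Koenigs function, whose image is usually unbounded. Theorem~\ref{general} below extends Theorem~\ref{main} to such domains and therefore characterizes completeness of the eigenfunctions for all compact composition operators. It leads to a direct connection with approximation numbers. Let $\mathcal J$ be the class of symbols that are continuous and injective on $\overline\D$, with $\varphi(1)=1$ and $|\varphi|<1$ elsewhere.

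\begin{theorem}\label{eigen}
Suppose that $\Cp$ is compact on $H^2$.
\begin{itemize}
\item[(a)] If $\varphi$ is in $\mathcal J$ and $a_n(\Cp)=O(e^{-c\sqrt n})$ for every $c>0$, then the eigenfunctions of $\Cp$ are complete.
\item[(b)] If $\varphi$ is real on $(-1,1)$, $\varphi(x)\to1$ when $x\to1$, and
\[ \liminf_{x\to1}\frac{\log(1-\varphi(x))}{\log(1-x)}>\sqrt{|\lambda|}, \]
then the eigenfunctions are not complete.
\item[(c)] For every $c>0$ there is a symbol $\varphi$ in $\mathcal J$ with $a_n(\Cp)=O(e^{-c\sqrt n})$ whose eigenfunctions are not complete.
\end{itemize}
\end{theorem}

Part (a) has no counterpart for general compact operators, as quasinilpotent weighted backward shifts show. It applies to those cusp maps of \cite[Theorem 1.1(b)]{QS} that are injective on $\overline\D$. Part (b) applies to the smoothly tangent maps of \cite[Theorem 1.1(a)]{QS}, for which the lower limit equals $1$. For the corner maps of that paper, the answer depends on the angle.

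\begin{theorem}\label{corner}
Let $\varphi(z)=(1+(1-z)^\alpha)^{-1}$ with $0<\alpha<1$. The eigenfunctions of $\Cp$ are complete in $H^2$ if and only if $\alpha\le(1-\alpha)^{1-\alpha}$, that is, if and only if $\alpha\le\alpha_0=0.696\ldots$
\end{theorem}

Several ingredients of the proofs are classical. The necessity of \eqref{crit} follows from the usual way of producing bounded point evaluations, by integrating $\log|P|$ against harmonic measure (see \cite{Me,Br,A87}). Extremal subharmonic functions and their duality with harmonic and Jensen measures appear in \cite{Ko,CR}, and the use of H\"ormander's estimates for weighted polynomial approximation goes back to Taylor \cite{Ta}. For non-elliptic semigroups, weak-star completeness of eigenfunctions has been characterized in \cite{BGY}.

The main step here is a dichotomy for the envelope of the entire subharmonic minorants of $d_\Omega$. If this envelope is finite at a point outside $\Omega$, it produces a domain $V$ violating \eqref{crit}. If not, it produces weights for which the $\bar\partial$-equation yields approximating polynomials. Section~2 collects the tools, and Section~3 contains the general theorem. Sections~4 and~5 deal with dense range and with eigenfunctions, respectively.

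\section{Preliminaries}

We write $D(\zeta,r)$ for a Euclidean disc and $dA$ for area measure. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Spaces}
For $\nu>0$, let $\Dn$ be the space of analytic functions on $\D$ with finite norm
\[ \|f\|_{\Dn}^2=|f(0)|^2+\int_\D|f'(z)|^2(1-|z|^2)^\nu\,dA(z). \]
A \emph{standard space} is one of $H^p$, $A^p_\gamma$, $\Dn$, with $0<p<\infty$, $\gamma>-1$, $\nu>0$. We use only the following familiar properties of a standard space $X$.
\begin{itemize}
\item[(X1)] The polynomials are dense in $X$, and $\|z^n\|_X\le C(1+n)$.
\item[(X2)] $|f(z)|\le C\|f\|_X(1-|z|^2)^{-C}$ for $f$ in $X$.
\item[(X3)] $\Dn$ is continuously contained in $X$ for some $\nu>0$.
\end{itemize}
For (X3), note that $H^p\subset A^p_\gamma$, and that $\Dn\subset H^p$ for $2\le p<2/\nu$ by the H\"older and Hausdorff--Young inequalities.

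\subsection{Hyperbolic distance}
The hyperbolic distance $d$ on $\D$ comes from the metric $2|dz|/(1-|z|^2)$, so that $|z-w|/|1-\overline wz|=\tanh(d(z,w)/2)$. Let $\sigma$ be univalent on $\D$, and set $\Omega=\sigma(\D)$ and $\tau=\sigma^{-1}$. We define
\[ \rho(w)=\log\frac1{1-|\tau(w)|^2}\quad (w\in\Omega),\qquad \rho(w)=\infty\quad(w\notin\Omega). \]
The function $\rho:\C\to[0,\infty]$ is continuous, its sublevel sets are compact subsets of $\Omega$, and $\rho=d_\Omega+O(1)$ in $\Omega$. By Koebe's theorem, the density of the hyperbolic metric of $\Omega$ is comparable to $1/\dist(w,\partial\Omega)$.

\subsection{Harmonic measure}
For a domain $V\subset\C$ with non-polar complement, we write
\[ H_Vf(\zeta)=\int_{\partial V} f\,d\omega_V(\zeta,\cdot). \]
If $f\ge0$, then $H_Vf$ is harmonic or identically infinite. If $f$ is bounded and continuous, then $H_Vf$ has boundary values $f$ outside a polar set. We will use the \emph{extended maximum principle}: a subharmonic function on $V$ that is bounded above, and has upper limit at most $0$ at all boundary points outside a polar set, is at most $0$. See \cite[Chapters 3 and 4]{Ra}.

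We also need two forms of Beurling's estimate \cite[Section III.9]{GM}. First, if a path $\Gamma$ avoids $\zeta$ and joins a point of $D(\zeta,\delta r)$ to $\partial D(\zeta,r)$, where $0<\delta<1$, then
\begin{equation}\label{beur}
\omega_{D(\zeta,r)\setminus\Gamma}(\zeta,\Gamma)\ge1-\tfrac4\pi\arctan\sqrt\delta>1-2\sqrt\delta .
\end{equation}
Second, if $V$ is a Jordan domain, $\zeta\in V$, and $w_0\in\partial V$, then
\begin{equation}\label{beur2}
\omega_V(\zeta,\partial V\cap \overline{D(w_0,r)})\le C\sqrt r,\qquad r>0.
\end{equation}

\subsection{The $\bar\partial$-equation}

\begin{theorem}[H\"ormander]\label{horm}
Let $\Phi$ be continuous and subharmonic on $\C$, and let $g$ be smooth with compact support. If $\Phi$ is smooth with $\partial\bar\partial\Phi>0$ near the support of $g$, then $\bar\partial v=g$ has a solution on $\C$ with
\[ \int_\C|v|^2e^{-\Phi}\,dA\le2\int_{\operatorname{supp}g}\frac{|g|^2}{\partial\bar\partial\Phi}\,e^{-\Phi}\,dA . \]
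\end{theorem}

For smooth, strictly subharmonic $\Phi$, this is \cite[Lemma 4.4.1]{Ho}. In general, apply that case to $\Phi*\eta_j+|w|^2/j$, where the $\eta_j$ are shrinking radial mollifiers, and take a weak limit. These weights decrease to $\Phi$ and converge in $C^2$ near the support of $g$.

\subsection{Koenigs functions}\label{koenigs}
Suppose that $\Cp$ is compact on $H^2$ and that $\varphi$ is univalent. Then $\varphi$ has a unique fixed point $a$ in $\D$, and $0<|\lambda|<1$ for $\lambda=\varphi'(a)$. There is a unique analytic function $\sigma$ with
\[ \sigma\circ\varphi=\lambda\sigma,\qquad\sigma(a)=0,\qquad\sigma'(a)=1. \]
It is univalent and belongs to $H^p$ for every $p<\infty$. The eigenfunctions of $\Cp$ are the multiples of $\sigma^n$, $n\ge0$. See \cite[Chapters 5 and 6]{Sh}.

If $\varphi$ is not univalent, then the closure of the range of $\Cp$ fails to separate points. It contains all eigenfunctions when $\varphi$ is nonconstant, so these are not complete.

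\section{The general method}

\subsection{A general theorem}
Set $\ell(w)=\log(2+|w|^2)$. Throughout this section, $\sigma$ is univalent on $\D$, and we assume that for every $m>0$ there is a constant $C_m>0$ such that
\begin{equation}\label{growth}
m\ell(w)\le\rho(w)+C_m,\qquad w\in\C .
\end{equation}
This holds if $\sigma$ is bounded. More generally, it holds if $\sigma$ is in every $H^p$, $p<\infty$, because then $|\sigma(z)|\le C_p(1-|z|^2)^{-1/p}$. A change of variables gives
\begin{equation}\label{norm}
\|F\circ\sigma\|_{\Dn}^2=|F(\sigma(0))|^2+\int_\Omega|F'|^2e^{-\nu\rho}\,dA .
\end{equation}
Hence \eqref{growth} and (X3) imply that the polynomials in $\sigma$ belong to every standard space.

Call a domain $V$ with non-polar complement \emph{admissible} if
\[ \log^+|P|\le H_V(\log^+|P|)\quad\text{in }V \]
for every polynomial $P$. Every bounded domain is admissible. So is $\C\setminus[0,\infty)$, by the Poisson inequality for $\log^+|P(\zeta^2)|$ in the upper half-plane. A \emph{pocket} of $\Omega$ is an admissible domain $V$ such that
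\[ V\not\subset\Omega\qquad\text{and}\qquad H_V\rho<\infty . \]

We next define the envelope mentioned in the introduction. For $k\ge1$, put $\psi_k=\min(\rho,k\ell)$. By \eqref{growth}, $\psi_k=k\ell$ outside a compact set, so $\psi_k$ is uniformly continuous on $\C$. Let $u_k$ be the supremum of all subharmonic functions on $\C$ that are at most $\psi_k$. It has the following properties.
\begin{itemize}
\item It is subharmonic, because its upper semicontinuous regularization is still at most $\psi_k$.
\item It is continuous, because $u_k(\cdot+b)-\varepsilon\le\psi_k$ whenever $|\psi_k(\cdot+b)-\psi_k|\le\varepsilon$ on $\C$.
\item It is harmonic on the open set $\{u_k<\psi_k\}$, by Poisson modification in small discs.
\end{itemize}
Since $0\le u_k\le u_{k+1}\le\rho$, the limit
\[ u=\lim_{k\to\infty}u_k \]
is lower semicontinuous, with $0\le u\le\rho$. Moreover,
\begin{equation}\label{env}
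v\le u\quad\text{for every subharmonic $v$ on $\C$ with $v\le\rho$ and $v\le C\ell$.}
\end{equation}
In particular,
\begin{equation}\label{ugrowth}
u\ge m\ell-C_m\qquad\text{for every }m>0 .
\end{equation}
If $\Omega\subset D(0,R)$, then \eqref{env} applies to $m\log^+(|w|/R)$ for every $m$, and therefore
\begin{equation}\label{outside}
u(w)=\infty\qquad\text{for }|w|>R .
\end{equation}

\begin{theorem}\label{general}
Let $\sigma$ be univalent on $\D$ and satisfy \eqref{growth}. The following statements are equivalent.
\begin{itemize}
\item[(i)] The polynomials in $\sigma$ are dense in some standard space.
\item[(ii)] The polynomials in $\sigma$ are dense in every standard space.
\item[(iii)] The domain $\Omega=\sigma(\D)$ has no pocket.
\item[(iv)] $u=\infty$ on $\C\setminus\Omega$.
\end{itemize}
If $\Omega$ is bounded, then it suffices to consider bounded pockets in \textup{(iii)}.
\end{theorem}

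The implication (ii)$\Rightarrow$(i) is trivial. After a lemma on $u$, we prove in turn that (i)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(ii).

\subsection{Properties of the envelope}
Set $W=\{w\in\C: u(w)<\rho(w)\}$. A point outside $\Omega$ belongs to $W$ exactly when $u$ is finite there.

\begin{lemma}\label{envelope}
The function $u$ has the following properties.
\begin{itemize}
\item[(a)] The set $W$ is open, and $u$ is harmonic in $W$.
\item[(b)] If $\rho>t$ on an open set, then $\min(u,t)$ is superharmonic there.
\item[(c)] If $G$ is a domain disjoint from $\Omega$, then either $u$ is harmonic in $G$ or $u=\infty$ on $\overline G$.
\item[(d)] If $\beta>0$ and $|w|^\beta\le C(1+\rho(w))$ on $\Omega$, then $|w|^\beta\le C'(1+u(w))$ on $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u(\zeta)<t<\rho(\zeta)$, and choose $r$ so that $\rho>t$ on $\Delta=D(\zeta,r)$. Consider $k$ with $k\log2>t$, so that $\psi_k>t$ on $\Delta$. Then $\min(u_k,t)$ is superharmonic in $\Delta$. Indeed, it is harmonic near each point where it is less than $t$, and the super-mean value inequality is trivial where it equals $t$.

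Put $\delta=\frac14(1-u(\zeta)/t)^2$, and suppose that $u_k(w_1)>t$ for some $w_1$ in $D(\zeta,\delta r)$. By the maximum principle, the component of $\{u_k>t\}$ containing $w_1$ is unbounded. It therefore contains a path $\Gamma$ from $w_1$ to $\partial\Delta$. Since $\min(u_k,t)$ is nonnegative and equals $t$ on $\Gamma$, we get from \eqref{beur} that
\[ u(\zeta)\ge u_k(\zeta)\ge t\,\omega_{\Delta\setminus\Gamma}(\zeta,\Gamma)>t(1-2\sqrt\delta)=u(\zeta), \]
which is absurd. Thus $u_k\le t<\psi_k$ on $D(\zeta,\delta r)$ for all large $k$, and these $u_k$ are harmonic there. By Harnack's theorem, $u$ is harmonic and at most $t$ in that disc. This proves (a). Part (b) follows from (a) by the argument just used for $\min(u_k,t)$.

For (c), suppose that $\zeta\in G$ and $u(\zeta)<\infty$. We may take $r=\dist(\zeta,\partial G)$ and $t=2u(\zeta)+1$ above, and we find that $u$ is finite in $D(\zeta,r/16)$. Hence $W\cap G$ is both open and closed in $G$. If it is empty, then the open set $W$ also misses $\overline G$, which is disjoint from $\Omega$. So $u=\infty$ on $\overline G$ in that case.

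For (d), note that $v_R(w)=\beta R^\beta\log^+(|w|/R)\le|w|^\beta$ for every $R>0$. By \eqref{env}, $v_R/C-1\le u$. We evaluate this at a point $w\ne0$ with $R=|w|/e$.
\end{proof}

\subsection{A pocket prevents approximation}

\begin{proof}[Proof that \textup{(i)} implies \textup{(iii)}]
Suppose that $V$ is a pocket and that the polynomials in $\sigma$ are dense in a standard space $X$. Since $\omega_V$ is carried by $\Omega$, the domain $V$ meets $\Omega$. It also meets the complement of $\Omega$, so it contains a point $\zeta$ of $\partial\Omega$.

If $P$ is a polynomial with $\|P\circ\sigma\|_X\le1$, then (X2) gives $\log^+|P|\le C(1+\rho)$. By admissibility and homogeneity, every polynomial therefore satisfies
\[ |P(w)|\le K(w)\|P\circ\sigma\|_X,\qquad w\in V, \]
where $K=\exp(C(1+H_V\rho))$ is locally bounded in $V$.

Approximating $z^n$ by polynomials in $\sigma$, we obtain an analytic function $F_n$ on $V$ with $F_n=\tau^n$ on $V\cap\Omega$ and $|F_n|\le K\|z^n\|_X$. Since $V$ is connected, $F_n=F_1^n$. Taking $n$th roots and using (X1), we see that $|F_1|\le1$ on $V$. But $|\tau(w)|\to1$ when $w\to\zeta$ within $\Omega$, so $|F_1(\zeta)|=1$. Hence $F_1$ is constant, which is impossible because $F_1=\tau$ on $V\cap\Omega$.
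\end{proof}

\subsection{Construction of a pocket}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(iv)}]
Suppose that $u(\zeta)<\infty$ for some $\zeta\notin\Omega$, and let $V$ be the component of $W$ containing $\zeta$. We show that $V$ is a pocket. If $\Omega$ is bounded, then so is $V$ by \eqref{outside}, and the last assertion of the theorem follows as well.

The function $u$ is nonnegative and harmonic in $V$. If $\C\setminus V$ were polar, then $u$ would be constant in $V$ by the extended Liouville theorem, in contradiction with \eqref{ugrowth}. So $V$ has a harmonic measure.

A finite boundary point $\xi$ of $V$ is not in $W$, and lower semicontinuity gives
\[ \liminf_{V\ni w\to\xi}u(w)\ge u(\xi)=\rho(\xi). \]
The extended maximum principle now yields $H_V(\min(\rho,k))\le u$ for every $k$. Hence $H_V\rho\le u<\infty$ in $V$.

It remains to check admissibility. For a polynomial $P$, the function $h=H_V(\log^+|P|)$ is finite by \eqref{growth}. By truncation, its lower limit is at least $\log^+|P|$ at all boundary points outside a polar set. For each $\varepsilon>0$, the function $\log^+|P|-h-\varepsilon u$ is subharmonic in $V$, and it is bounded above by \eqref{ugrowth}. It is therefore at most $0$, and we let $\varepsilon\to0$.
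\end{proof}

\subsection{Construction of approximating polynomials}
The next lemma provides a weight on the whole plane that grows only logarithmically, is dominated by $\rho$, and has explicit curvature on a large part of $\Omega$. For $1/2<r<1$, we set
\[ \rho_r=-\log(1-r^2|\tau|^2)\quad\text{on }\Omega . \]

\begin{lemma}\label{weight}
Suppose that $u=\infty$ on $\C\setminus\Omega$. For each $r$ there is a continuous subharmonic function $\Psi$ on $\C$ such that
\begin{itemize}
\item[(a)] $\Psi\le2\rho+2$ on $\Omega$;
\item[(b)] $\Psi\le C_r\ell$ on $\C$;
\item[(c)] $\Psi=2\rho_r+2$ on $\{|\tau|\le r\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $v_k=u_k+\ell-C_1$ are continuous and subharmonic, and $v_k\le2\rho$ by \eqref{growth}. Put $T=2-2\log(1-r^2)$, which is an upper bound for $2\rho_r+2$. The sets $K_k=\{v_k\le T\}$ are compact and decreasing. By hypothesis, their intersection lies in $\Omega$, so we may fix $k$ with $K_k\subset\Omega$. Define
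\[ \Psi=\max(2\rho_r+2,\,v_k)\ \text{ on }\Omega,\qquad \Psi=v_k\ \text{ on }\C\setminus K_k . \]
The two definitions agree where both apply, and the two open sets cover $\C$. Hence $\Psi$ is continuous and subharmonic. Properties (a) and (b) are clear.

If $|\tau|\le r$, then $1-r^2|\tau|^2\le2(1-|\tau|^2)$. Thus $v_k\le2\rho\le2\rho_r+2\log2$ there, and (c) follows.
\end{proof}

\begin{proof}[Proof that \textup{(iv)} implies \textup{(ii)}]
By (X1) and (X3), it is enough to approximate a polynomial $f$ by polynomials in $\sigma$ in the norm of $\Dn$, for each $\nu>0$. Set $h=(f\circ\tau)'$, and note that
\[ \int_\Omega|h|^2\,dA=\int_\D|f'|^2\,dA<\infty . \]
The constants $C$ below may depend on $f$ and $\nu$, but not on $r$.

Choose a smooth function $0\le\chi\le1$ with compact support in $\{|z|<r\}$, equal to $1$ on $\{|z|\le r^2\}$, and with $|\nabla\chi|\le C/(1-r)$. Extend $(\chi\circ\tau)h$ by zero to $\C$, and put
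\[ g=\bar\partial\big((\chi\circ\tau)h\big),\qquad\Phi=\nu\Psi/2, \]
with $\Psi$ as in Lemma~\ref{weight}. The support of $g$ lies in $\{r^2\le|\tau|<r\}$, where $1-r^2|\tau|^2\le6(1-r)$. On this set we have
\[ |g|^2\le\frac{C|h|^2|\tau'|^2}{(1-r)^2},\qquad
\partial\bar\partial\Phi=\frac{\nu r^2|\tau'|^2}{(1-r^2|\tau|^2)^2}\ge\frac{|\tau'|^2}{C(1-r)^2},\qquad
e^{-\Phi}\le C(1-r)^\nu . \]
Theorem~\ref{horm} gives a solution of $\bar\partial v=g$ with
\[ \int_\C|v|^2e^{-\Phi}\,dA\le C(1-r)^\nu . \]

The function $Q=(\chi\circ\tau)h-v$ is entire, and $\int|Q|^2e^{-\Phi}dA<\infty$. By part (b) of Lemma~\ref{weight}, $Q$ is a polynomial. By part (a), $e^{-\nu\rho}\le e^\nu e^{-\Phi}$ on $\Omega$, and so
\[ \int_\Omega|h-Q|^2e^{-\nu\rho}dA\le2\int_{\{|\tau|\ge r^2\}}|h|^2e^{-\nu\rho}dA+2e^\nu\int_\C|v|^2e^{-\Phi}dA\le C(1-r)^\nu . \]
Let $P$ be the primitive of $Q$ with $P(\sigma(0))=f(0)$. Then $\|f-P\circ\sigma\|_{\Dn}^2\le C(1-r)^\nu$ by \eqref{norm}, and we let $r\to1$.
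\end{proof}

The restriction $\nu>0$ cannot be dropped. Density for $\nu=0$ amounts to density of the polynomials in the Bergman space of $\Omega$ with respect to area, a problem that we do not settle here. That density fails for the crescent between two tangent circles \cite{Me,Br}, whereas this crescent has no pocket by Corollary~\ref{tests}(b).

\section{Proofs of the results on dense range}

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $\Cp$ is bounded on $X$. By (X1), its range is dense exactly when the polynomials in $\varphi$ are dense. In that case they separate points, so $\varphi$ is univalent. For univalent $\varphi$, we apply Theorem~\ref{general} with $\sigma=\varphi$, recalling that bounded domains are admissible and that $\rho=d_\Omega+O(1)$.
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of Corollary~\ref{tests}]
If $\varphi$ is injective on $\overline\D$, then $\C\setminus\Omega$ is the closure of the exterior of a Jordan curve. Thus $u=\infty$ on $\C\setminus\Omega$ by \eqref{outside} and Lemma~\ref{envelope}(c), and the range is dense.

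Otherwise $\varphi(\xi_1)=\varphi(\xi_2)=w_0$ for two distinct points $\xi_1,\xi_2$ of $\T$. The image of $[0,\xi_1]\cup[0,\xi_2]$ is a Jordan curve lying in $\Omega\cup\{w_0\}$; let $V$ be its interior. One of the two sectors into which these radii divide $\D$ is mapped into $V$. Since $\varphi$ is not constant on the boundary arc of that sector, $\overline V$ contains a point of $\partial\Omega$ other than $w_0$. This point lies in $V$.

A point of $\partial V$ at which $\rho>s$ is within distance $m(e^{-s})$ of $w_0$. Hence \eqref{beur2} gives
\[ \int_{\partial V}\rho\,d\omega_V\le C\int_0^\infty\sqrt{m(e^{-s})}\,ds<\infty, \]
and $V$ is a pocket.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} of Corollary~\ref{tests}]
Fix a small $\varepsilon>0$. For $0<|t|<\varepsilon$, let $I(t)$ be the integral of $1/\delta$ over $[t,\varepsilon]$ if $t>0$, and over $[-\varepsilon,t]$ if $t<0$. By Fubini's theorem,
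\[ \int_{-\varepsilon}^\varepsilon I(t)\,dt=\int_{-\varepsilon}^{\varepsilon}\frac{|t|}{\delta(t)}\,dt . \]
A path in $\Omega$ that leads to a point $re^{it}$ near $1$ must run through the corresponding channel, in which the distance to $\partial\Omega$ is at most $\delta$. On the middle curve $r=1-\delta(t)/2$, this distance is at least $c\delta(t)$, because $\delta$ is Lipschitz. Koebe's theorem therefore gives
\begin{equation}\label{channel}
\rho(re^{it})\ge cI(t)-C,\qquad \rho\big((1-\delta(t)/2)e^{it}\big)\le CI(t)+C .
\end{equation}

Suppose that $I$ is integrable. Complete the middle curve by an arc in $\Omega$ to a Jordan curve, and let $V$ be its interior. Then $G\subset V\subset\D$. The part of the middle curve with $|t|<s$ lies in $D(1,Cs)$, and comparison with $\D$ shows that its harmonic measure in $V$ is at most $Cs$. By \eqref{channel} and Fubini's theorem, $H_V\rho<\infty$. So $V$ is a pocket, and the range is not dense.

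Conversely, suppose that the range is not dense. By \eqref{outside} and Lemma~\ref{envelope}(c), $u=\infty$ on $\{|w|\ge1\}$. Theorem~\ref{general} and Lemma~\ref{envelope}(c) then show that $u$ is harmonic in $G$.

Take a disc $G_0$ tangent to $\T$ at $1$ with $\overline{G_0}\subset G\cup\{1\}$. Let $w_t$ be the point of $\partial G_0$ near $1$ with argument $t$, so that $1-|w_t|=O(t^2)$. For small $t\neq0$, at least one third of the disc $D(w_t,|t|/4)$ lies outside $\D$, and $\rho>s:=cI(2t)-C$ on this disc by \eqref{channel}. If $s>0$, then Lemma~\ref{envelope}(b) gives $u(w_t)\ge s/3$. A nonnegative harmonic function in $G_0$ has integrable boundary values, and so $I$ is integrable.
\end{proof}

\section{Proofs of the results on eigenfunctions}

Whenever $\varphi$ is univalent in this section, $\sigma$ is its Koenigs function, and $\Omega$, $\rho$, $u$ refer to $\sigma$. By Subsection~\ref{koenigs}, Theorem~\ref{general} applies. Thus \emph{for nonconstant $\varphi$, the eigenfunctions of a compact operator $\Cp$ are complete if and only if $\varphi$ is univalent and $\sigma(\D)$ has no pocket}. We denote the iterates of $\varphi$ by $\varphi_k$, and we note that
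\begin{equation}\label{dict}
\rho(w)=-\log(1-|z|^2),\qquad\rho(\lambda w)=-\log(1-|\varphi(z)|^2)\qquad\text{for }w=\sigma(z).
\end{equation}

\subsection{Two lemmas}
The first lemma uses the reproducing kernel method of \cite[Theorem 3.1(b)]{QS}.

\begin{lemma}\label{lower}
Let $z$ be a point of $\D$ such that $x=d(0,\varphi(z))-d(0,\varphi(0))\ge1$, and let $n$ be the integer part of $x^2$. Then
\[ a_n(\Cp)\ge n^{-1}e^{-\pi^2x/2}(1-|z|^2)^{1/2}. \]
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_n$ on the segment $[0,z]$ so that the points $w_j=\varphi(z_j)$ satisfy $d(0,w_j)=d(0,\varphi(0))+j/x$. Then $d(w_i,w_j)\ge|i-j|/x$. Let $B_j$ be the Blaschke product with zeros $w_i$, $i\ne j$. We have
\[ -\log|B_j(w_j)|\le2\sum_{i=1}^\infty\log\coth\frac i{2x}\le2x\int_0^\infty\log\coth\frac s2\,ds=\frac{\pi^2x}2 . \]
Let $k_w$ be the reproducing kernel of $H^2$, and set $f=\sum b_jk_{z_j}$. Then $\Cp^*f=\sum b_jk_{w_j}$, and pairing with the functions $B_j$ gives
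\[ \|\Cp^*f\|\ge e^{-\pi^2x/2}\max_j|b_j| . \]
On the other hand, $\|f\|\le n(1-|z|^2)^{-1/2}\max_j|b_j|$. The functions $f$ form a space of dimension $n$, so the min-max principle gives the result.
\end{proof}

\begin{lemma}\label{jordan}
Suppose that $\varphi$ is in $\mathcal J$ and that $\Cp$ is compact. Then $\sigma$ extends to a homeomorphism from $\overline\D$ onto the closure of $\Omega$ in the Riemann sphere, with $\sigma(1)=\infty$. The set $G=\C\setminus\overline\Omega$ is a domain with $\lambda^{-1}G\subset G$. If the eigenfunctions are not complete, then $u$ is harmonic in $G$.
\end{lemma}

\begin{proof}
The formula $\sigma=\lambda^{-1}\sigma\circ\varphi$ extends $\sigma$ continuously and injectively to $\overline\D\setminus\{1\}$. By univalence, $|\sigma|\ge c$ outside a small disc about $a$. Since $\varphi_k(z)\to1$ when $z\to1$, we get $\liminf_{z\to1}|\sigma(z)|\ge c|\lambda|^{-k}$ for every $k$. This proves the first assertion.

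By the Jordan curve theorem, $G$ is a domain and $\overline G=\C\setminus\Omega$. The inclusion $\lambda\Omega\subset\Omega$ gives $\lambda^{-1}G\subset G$. The last assertion follows from Theorem~\ref{general} and Lemma~\ref{envelope}(c).
\end{proof}

\subsection{Fast decay and completeness}

\begin{proof}[Proof of part \textup{(a)} of Theorem~\ref{eigen}]
With $x$ and $n$ as in Lemma~\ref{lower}, we have
\[ \tfrac12\log\frac1{1-|z|^2}\ge\log\frac1{a_n(\Cp)}-\log n-\frac{\pi^2x}2 . \]
By hypothesis, the right-hand side divided by $x$ tends to infinity with $x$. In view of \eqref{dict}, for every $0<\varepsilon<1$ there is therefore a constant $C_\varepsilon$ such that
\[ \rho(\lambda w)\le\varepsilon\rho(w)+C_\varepsilon,\qquad w\in\Omega . \]
Iteration gives $\rho(\lambda^kw)\le\varepsilon^k\rho(w)+C_\varepsilon/(1-\varepsilon)$.

Fix $\beta>0$ and take $\varepsilon=|\lambda|^\beta$. Let $k\ge0$ be the least integer with $\varepsilon^k\rho(w)\le1$. Then $\lambda^kw$ lies in a fixed compact set, and hence $|w|^\beta\le C\varepsilon^{-k}\le C(1+\rho(w))$. By Lemma~\ref{envelope}(d),
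\begin{equation}\label{fast}
|w|^\beta\le C_\beta(1+u(w))\qquad\text{for all }w\in\C\text{ and all }\beta>0 .
\end{equation}

Suppose that the eigenfunctions are not complete. By Lemma~\ref{jordan}, each function $w\mapsto u(\lambda^{-k}w)$ is nonnegative and harmonic in $G$. Fix $w_0$ in $G$. Harnack's inequality for the pair of points $w_0$, $w_0/\lambda$ gives
\[ u(\lambda^{-k-1}w_0)\le Hu(\lambda^{-k}w_0) \]
with $H$ independent of $k$. Thus $u(\lambda^{-k}w_0)\le H^ku(w_0)$. This contradicts \eqref{fast} as soon as $|\lambda|^{-\beta}>H$.
\end{proof}

\subsection{Incompleteness}

\begin{proof}[Proof of part \textup{(b)} of Theorem~\ref{eigen}]
We may assume that $\varphi$ is univalent. It is then increasing on $(-1,1)$, the fixed point $a$ is real, and $0<\lambda<1$. The function $\sigma$ is real and increasing on $(-1,1)$. Since $\varphi$ maps $[a,1)$ onto itself, the interval $\sigma([a,1))$ is unchanged under multiplication by $\lambda$. It therefore equals $[0,\infty)$.

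By hypothesis and \eqref{dict}, there is a number $\kappa$ with $\sqrt\lambda<\kappa<1$ such that $\rho(\lambda w)\ge\kappa\rho(w)-C$ for $w\ge0$. Iterating until $\lambda^kw\le1$, we get
\[ \rho(w)\le C(1+w)^\beta\quad(w\ge0),\qquad\beta=\frac{\log\kappa}{\log\lambda}<\frac12 . \]
The domain $V=\C\setminus[0,\infty)$ is admissible. It is not contained in $\Omega$, because $\Omega\ne\C$. Finally,
\[ H_V\rho(-1)=\frac1\pi\int_0^\infty\frac{\rho(w)}{\sqrt w\,(1+w)}\,dw<\infty . \]
Hence $V$ is a pocket.
\end{proof}

\begin{proof}[Proof of part \textup{(c)} of Theorem~\ref{eigen}]
The map $\psi(z)=(1+(1-z)^\alpha)^{-1}$ belongs to $\mathcal J$ for $0<\alpha<1$. By \cite[Theorem 1.2]{QS},
\[ a_n(C_\psi)\le C\exp\big(-\pi(1-\alpha)\sqrt{n/(2\alpha)}\big). \]
Given $c$, choose $\alpha$ so small that this is $O(e^{-c\sqrt n})$, and set
\[ \varphi(z)=\psi\Big(\frac{z-b}{1-bz}\Big),\qquad0<b<1 . \]
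Then $\varphi$ is in $\mathcal J$. Moreover, $a_n(\Cp)=O(e^{-c\sqrt n})$, because $\Cp$ is $C_\psi$ followed by a bounded operator.

The lower limit in part (b) equals $\alpha$ for every $b$. When $b\to1$, the map $\varphi$ tends locally uniformly to the constant $\psi(-1)\in\D$, and so $\lambda\to0$. Thus part (b) applies for $b$ close to $1$.
\end{proof}

\subsection{The corner maps}

\begin{proof}[Proof of Theorem~\ref{corner}]
The fixed point is determined by $a=(1-a)^{1-\alpha}$, and differentiation gives $\lambda=\alpha a$. Since $x-(1-x)^{1-\alpha}$ increases with $x$, the three inequalities
\[ \alpha\le\sqrt\lambda,\qquad\alpha\le a,\qquad\alpha\le(1-\alpha)^{1-\alpha} \]
are equivalent. The function $\alpha-(1-\alpha)^{1-\alpha}$ is strictly concave, so they hold exactly on an interval $(0,\alpha_0]$. If they fail, then the eigenfunctions are incomplete by Theorem~\ref{eigen}(b). We assume from now on that $\alpha\le\sqrt\lambda$.

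The variable $s=-\log(1-z)$ maps $\D$ into the strip $|\Imag s|<\pi/2$ and turns $\varphi$ into
\[ F(s)=\log(1+e^{\alpha s}). \]
This function is real on the real axis, and $|F'(s)|=\alpha/|1+e^{-\alpha s}|\le\alpha$ in the strip. With $s_0=-\log(1-a)$, its iterates therefore satisfy
\begin{equation}\label{contr}
|F_k(s)-s_0|\le\alpha^k|s-s_0|,\qquad|\Imag F_k(s)|\le2\alpha^k .
\end{equation}
The function $\widetilde\sigma(s)=\sigma(1-e^{-s})$ is analytic on a small closed disc $|s-s_0|\le\eta$, and it is real on the real diameter of this disc.

Take $w=\sigma(z)$ with $|s-s_0|>\eta$, and let $k\ge1$ be the least integer with $|F_k(s)-s_0|\le\eta$. We have
\[ w=\lambda^{-k}\widetilde\sigma(F_k(s))=\lambda^{-k+1}\widetilde\sigma(F_{k-1}(s)). \]
The first expression and \eqref{contr} give $|w|\le C\lambda^{-k}$ and $|\Imag w|\le C(\alpha/\lambda)^k$. The second gives $|w|\ge c\lambda^{-k}$, by the univalence of $\sigma$. The minimality of $k$ and \eqref{contr} also give $\alpha^{-k}\le C|s-s_0|\le C(1+\rho(w))$. Since $\alpha\le\sqrt\lambda$, we conclude that
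\begin{equation}\label{parab}
|\Imag w|\le C|w|^{1/2},\qquad|w|^{1/2}\le C(1+\rho(w)).
\end{equation}
After adjusting the constants, these bounds hold for all $w$ in $\Omega$.

By Lemma~\ref{jordan}, $|\sigma(z)|$ is large exactly when $z$ is close to $1$. The sets $\D\cap D(1,\varepsilon)$ are connected and contain points where $\sigma$ is positive. The first bound in \eqref{parab} thus forces $\Real w>0$ for all large $w$ in $\Omega$. It follows that, for some $b>0$, the map $\zeta\mapsto-\zeta^2$ sends the half-plane $\Real\zeta>b$ into $G=\C\setminus\overline\Omega$.

If the eigenfunctions were not complete, then $u(-\zeta^2)$ would be nonnegative and harmonic in this half-plane, by Lemma~\ref{jordan}. Its Poisson integral over the line $\Real\zeta=b+1$ would then converge. But the second bound in \eqref{parab} and Lemma~\ref{envelope}(d) give $u(-\zeta^2)\ge c|\zeta|-1$, so this integral diverges. Hence the eigenfunctions are complete.
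\end{proof}

\end{document}
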